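\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E_s}
\title{Six Limit Cycles in a Three-Dimensional Competitive\\
Lotka--Volterra System without Machine Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Tian and Yu used interval arithmetic to show that a competitive
Lotka--Volterra system of Zeeman's class~27 can have nine limit cycles.
We prove a weaker theorem by a calculation that can be checked by hand.
Class~27 contains a sixth-order fine focus from which six hyperbolic limit
cycles bifurcate. In a limit of strong competition, our systems reduce to an
integrable planar flow. A Laplace transform expresses the Melnikov function
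through moments of a Dirichlet distribution. The unfolding Jacobian then
becomes triangular, and locating the critical point takes one quadratic
equation. We do not recover the eighth-order focus or the ninth cycle.
\end{abstract}

{\small\noindent\textbf{Keywords.} Competitive Lotka--Volterra system,
limit cycles, fine focus, Melnikov function, Dirichlet distribution.\par}

\section{Introduction}

How many isolated periodic regimes can three competing species sustain?
Hirsch showed that the long-term dynamics takes place on an invariant
surface, the carrying simplex \cite{Hirsch}, and Zeeman sorted the systems
into 33 classes \cite{Zeeman}. In class~27 each species can invade exactly
one of the other two, in cyclic order, as in the model of May and Leonard
\cite{MayLeonard}.

Hofbauer and So found two limit cycles in this class \cite{HofbauerSo}.
Gyllenberg, Yan and Wang obtained three in class~29 \cite{GYW}. Gyllenberg
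and Yan reported four in class~27 and conjectured that five can occur
\cite{GY}. Yu, Han and Xiao corrected parts of the earlier work and gave
examples with four small cycles \cite{YHX}.

Two recent preprints go well beyond the conjecture. Wang, Shao and Dai
certified fine foci of orders five to eight, and a system with seven small
and two large cycles \cite{WSD}. Li, Tian and Yu certified an eighth-order
focus in class~27 whose eight small cycles are surrounded by a ninth
\cite[Theorem~1]{LTY}. Both proofs evaluate the focus values and their
Jacobian in high-precision interval arithmetic. We know of no proof of even
five cycles in a competitive system that avoids such a computation.

We sought a simpler proof of the theorem of Li, Tian and Yu, and we have
not reached its full strength. The argument below gives six cycles instead
of nine, and a focus of order six instead of eight. It uses no result of
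\cite{LTY} or \cite{WSD}, and it suffices for the conjecture of Gyllenberg
and Yan.

A system
\begin{equation}\label{eq:model}
 \dot x_i=x_i\Bigl(b_i+\sum_{j=1}^3A_{ij}x_j\Bigr),\qquad i=1,2,3,
\end{equation}
is strictly competitive if $b_i>0$ and $A_{ij}<0$ for all $i,j$. We add
strong competition to the zero-sum rock--paper--scissors flow \cite{HS}.
This confines the motion to a surface on which an explicit function is
almost conserved. Its drift over one turn is a Melnikov function. We show
that suitable combinations of the Taylor coefficients of this function are,
to leading order, products of two elementary factors.

Several ingredients come from earlier work. Bobie\'nski and
\.Zo\l\k{a}dek studied centers of three-dimensional Lotka--Volterra systems
and their perturbations \cite{BZ}. Novikov applied Mellin transforms to
Melnikov integrals of Darboux integrable systems \cite{Novikov}. Moving
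along a family of centers to gain further cycles is a known device
\cite{Christopher}. The reduction to a slow surface is Fenichel's
\cite{Fenichel}. The final unfolding is Bautin's \cite{Bautin}, in the
scaled form also used in \cite{LTY,WSD}.

\begin{theorem}\label{thm:main}
There is a strictly competitive system \eqref{eq:model} of class~27 whose
positive equilibrium is a sixth-order fine focus. Arbitrarily close to it
are strictly competitive systems of class~27 with six hyperbolic limit
cycles, all bifurcating from this equilibrium.
\end{theorem}

\section{The competitive family and its Melnikov function}

\subsection{The family}

We use two small numbers $\gamma,\varepsilon>0$ and six parameters
$\zeta=(\xi,\eta,\theta,a,\delta,\mu)$ close to
\[
 \zeta_*=\Bigl(0,0,0,a_*,\frac{1-a_*}{3},0\Bigr),\qquad
 a_*=\frac{43+\sqrt{73}}{74}\in(0,1).
\]
Put
\[
 p=\bigl(\tfrac13+\xi+\eta,\ \tfrac13+\xi-\eta,\ \tfrac13-2\xi\bigr),\quad
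 \phi=(1,-1,\theta),\quad
 \kappa_i=1+a\gamma\phi_i,\quad r_i=\frac{1+\gamma\phi_i}{\kappa_i}.
\]
With $y_i=\kappa_ix_i$ and $w=(1-x_1-x_2-x_3)/\varepsilon$, consider
\begin{equation}\label{eq:family}
 \dot x_i=x_i\bigl[r_iw+(y\times p)_i+\varepsilon g_i\bigr],\qquad
 g=\gamma\delta\,(0,0,w)-\gamma^2\mu\,x .
\end{equation}
The bracket is affine in $x$, so this system has the form \eqref{eq:model}.
When $\delta=\mu=0$, the values $a=0$ and $a=1$ give centers of the two
types described in \cite{HofbauerSo}. These have an invariant plane and
equal growth rates, respectively.

We have $b_i=r_i/\varepsilon+O(1)$ and $A_{ij}=-r_i/\varepsilon+O(1)$, so
the system is strictly competitive for small $\varepsilon$. Its axial
equilibria are $K_ie_i$, where
$K_i=b_i/(b_i+\varepsilon\gamma^2\mu)=1+O(\varepsilon^2)$. At $K_ie_i$,
species $j\ne i$ has invasion rate
\[
 \lambda_{ij}=\kappa_i\,(e_i\times p)_j+O(\varepsilon).
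\]
Thus $\lambda_{13},\lambda_{21},\lambda_{32}>0$ and
$\lambda_{12},\lambda_{23},\lambda_{31}<0$. This cyclic sign pattern defines
class~27. All these inequalities hold uniformly for $(\gamma,\zeta)$ near
$(0,\zeta_*)$.

\subsection{An almost conserved function}

Write $\one=(1,1,1)$ and
\begin{gather*}
 H=\sum_ip_i\log x_i,\qquad X=x_1x_2x_3,\qquad \Phi=\phi\cdot x,\qquad
 N=r\cdot x,\qquad \sigma=p\cdot r,\\
 R=1+\gamma\Phi,\qquad U=R-\varepsilon w/a,\qquad F=H-a\sigma\log U.
\end{gather*}
Then $\sum_iy_i=aU+1-a$ and $r\cdot y=R-\varepsilon w$. Since $y\times p$
is orthogonal to both $p$ and $y$, system \eqref{eq:family} gives
\begin{equation}\label{eq:HU}
 \dot H=\sigma w+\varepsilon\,p\cdot g,\qquad
 a\dot U=(R-\varepsilon w)w+\varepsilon\,y\cdot g .
\end{equation}
Combining these equations, we obtain the exact identity
\begin{equation}\label{eq:drift}
 \dot F=\varepsilon f,\qquad
 f=\frac{(a-1)\sigma w^2}{aU}+\Bigl(p-\frac{\sigma y}{U}\Bigr)\cdot g .
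\end{equation}

Let $q=\phi\times\one=(-1-\theta,\ \theta-1,\ 2)$, and let $\partial_q$ be
differentiation in the direction $q$. Note that $\partial_q\Phi=0$. Put
\[
 Q=X\,\partial_qH=p_1q_1x_2x_3+p_2q_2x_3x_1+p_3q_3x_1x_2 .
\]
Since $x\cdot(y\times p)=p\cdot(x\times y)=-a\gamma Q$, the sum of the three
equations \eqref{eq:family} reads
\begin{equation}\label{eq:fast}
 \varepsilon\dot w=-Nw+a\gamma Q-\varepsilon\,x\cdot g .
\end{equation}

\subsection{The limiting planar flow}

Let $\Delta=\{x:x_i>0,\ x_1+x_2+x_3=1\}$, with area element
$\dd S=\dd x_1\,\dd x_2$. Equation \eqref{eq:fast} suggests setting
$\varepsilon=0$ and $w=w_0=a\gamma Q/N$ in \eqref{eq:family}. We justify
this limit in Section~\ref{sec:cycles}. The resulting field is tangent to
$\Delta$. By \eqref{eq:HU}, it conserves $F_0=H-a\sigma\log R$ and satisfies
$\dot\Phi=RQ/N$. It is therefore
\begin{equation}\label{eq:reduced}
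 \dot x=\frac{RX}{N}\;\one\times\nabla F_0 .
\end{equation}
Indeed, the two fields have the same scalar products with $\one$,
$\nabla F_0$ and $\phi$, and these vectors are independent on the dense set
where $Q\ne0$. We use \eqref{eq:reduced} for all $\gamma$ near zero,
including $\gamma=0$.

For small $\gamma$, the function $F_0$ has negative definite Hessian on
$\Delta$ and tends to $-\infty$ at the boundary. Its maximum $F_*$ is
attained at a nondegenerate center $x_*$ of \eqref{eq:reduced}. The curves
$\Gamma_h=\{F_0=F_*-h\}$, $h>0$, are periodic orbits. Substituting
$\varepsilon=0$ and $w=w_0$ in \eqref{eq:drift} gives $f=\gamma^2BR/N$, where
\begin{equation}\label{eq:B}
 B=\frac{a(a-1)\sigma Q^2}{R^2N}
 +\frac{a\delta Q}{R}\Bigl(p_3-\frac{\sigma y_3}{R}\Bigr)
 -\frac{\mu N}{R}\,x\cdot\Bigl(p-\frac{\sigma y}{R}\Bigr).
\end{equation}
At $x_*$ we have $Q=0$ and $y\times p=0$. Hence $\sigma y=Rp$ there, and
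$B(x_*)=0$. By the analytic Morse lemma, the Melnikov function
\begin{equation}\label{eq:M}
 M(h)=\oint_{\Gamma_h}\frac{BR}{N}\,\dd t=\sum_{j\ge0}M_jh^{j+1}
\end{equation}
is analytic in $(h,\gamma,\zeta)$ near $(0,0,\zeta_*)$. Our aim is to solve
$M_0=\dots=M_5=0$ with $M_6\ne0$.

\section{Reduction of the seven coefficients}\label{sec:reduction}

\subsection{The Laplace transform}

Let $\EE$ denote expectation for the probability measure on $\Delta$
proportional to $e^{sH}\dd S/X$, where $s>0$. This is a Dirichlet
distribution. With $(c)_n=c(c+1)\cdots(c+n-1)$, Dirichlet's integral gives
\begin{equation}\label{eq:moments}
 \EE[x^\alpha]=\frac{\langle x^\alpha\rangle}{(s)_{|\alpha|}},\qquad
 \langle x^\alpha\rangle=\prod_{i=1}^3(p_is)_{\alpha_i}.
\end{equation}
We extend $\langle\cdot\rangle$ linearly. Since
$Qe^{sH}/X=s^{-1}\partial_qe^{sH}$, integration by parts gives, for every
polynomial $P$,
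\begin{equation}\label{eq:parts}
 \EE[QP]=-s^{-1}\,\EE[X\,\partial_qP].
\end{equation}

For the flow \eqref{eq:reduced} we have $\dd t\,\dd h=N\dd S/(RX)$.
Therefore
\begin{equation}\label{eq:L}
 L(s):=\frac{\int_0^\infty e^{-sh}M(h)\,\dd h}
 {\iint_\Delta e^{s(H-H(p))}\,\dd S/X}
 =\EE\bigl[B\,R^{-a\sigma s}\,e^{s(H(p)-F_*)}\bigr].
\end{equation}
As $s\to\infty$, Laplace's method expands the numerator as
$\sum_j(j+1)!\,M_js^{-j-2}$. It expands the denominator as a series in
$1/s$ that starts with a positive multiple of $s^{-1}$. These expansions may
be differentiated in $\gamma$. Indeed, the Morse coordinates depend
analytically on $\gamma$, and the contribution from outside a neighborhood
of $x_*$ is exponentially small, as is each of its $\gamma$-derivatives.

Write $[s^{-1}]$ for the coefficient of $s^{-1}$ in an expansion at
infinity, and define
\[
 \nu_k=[s^{-1}]\,(s+1)_{k-1}L(s),\qquad 1\le k\le7 .
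\]
Then $\nu_k$ is a positive multiple of $M_{k-1}$ plus a linear combination
of $M_0,\dots,M_{k-2}$. All the coefficients in this relation are analytic
in the parameters. We may thus work with the $\nu_k$ in place of the $M_j$.

\subsection{The leading terms}

Put
\[
 l=\bigl((1-p_1)q_2q_3,\ (1-p_2)q_3q_1,\ (1-p_3)q_1q_2\bigr),
 \qquad\text{so that}\qquad \partial_qQ=l\cdot x .
\]
For $m\ge0$ and $k=m+3$, define the Taylor coefficients
\begin{align}
 W_m&=[z^m]\,\frac{(1+z)^{ka-2}}{1+(1-a)z},\label{eq:W}\\
 J_m&=[z^m]\,\prod_{i=1}^3(1-\phi_iz)^{kp_i-1}
 \sum_{j=1}^3\frac{l_j(1-kp_j)}{1-\phi_jz}.\label{eq:J}
\end{align}
The first depends only on $a$, and the second only on $\xi,\eta,\theta$.

\begin{lemma}\label{lem:factor}
For $3\le k\le7$ and $m=k-3$,
\[
 \nu_k=\gamma^m\bigl(C_kW_mJ_m+O(\gamma)\bigr),\qquad
 C_k=k\,m!\,a(a-1)\,p_1p_2p_3 .
\]
\end{lemma}

\begin{proof}
Let $P$ be a polynomial in $x$ whose coefficients are polynomials in $s$.
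The bracket $\langle x^\alpha\rangle$ is divisible by $s$ when
$\alpha\ne0$. By \eqref{eq:moments}, the monomials of degree at most $k$
therefore contribute only a polynomial in $s$ to $(s+1)_{k-1}\EE[P]$.
A monomial of degree $k+1$ contributes its bracket divided by $s(s+k)$.
So if $P$ has degree at most $k+1$ in $x$, and $P^{\rm top}$ is its part of
degree $k+1$, then
\begin{equation}\label{eq:top}
 [s^{-1}]\,(s+1)_{k-1}\EE[P]
 =\bigl(s^{-1}\langle P^{\rm top}\rangle\bigr)\big|_{s=-k}.
\end{equation}

Expand the quantity under $\EE$ in \eqref{eq:L} as $\sum_n\gamma^nP_n$.
The factors $\sigma$ and $e^{s(H(p)-F_*)}$ do not depend on $x$ and equal
one at $\gamma=0$. On $\Delta$ we have
\[
 R=1+\gamma\Phi,\qquad
 N=1+(1-a)\gamma\Phi+\gamma^2\cdot(\text{a linear form in }x),
\]
and $y$ is linear in $x$. Hence each $P_n$ is a polynomial in $x$ and $s$,
and each power of $\gamma$ raises the degree in $x$ by at most one.
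The last two terms of \eqref{eq:B} contribute degree at most $n+3$ to $P_n$.
The first contributes degree at most $n+4$, and its part of that degree is
\[
 a(a-1)\,Q^2\Phi^n\;[z^n]\,\frac{(1+z)^{-as-2}}{1+(1-a)z}.
\]
By \eqref{eq:top}, the coefficient of $\gamma^n$ in $\nu_k$ vanishes for
$n<m$. For $n=m$ it equals
$a(a-1)W_m\,\bigl(s^{-1}\langle Q^2\Phi^m\rangle\bigr)|_{s=-k}$.

It remains to evaluate this bracket. Formula \eqref{eq:parts} with
$P=Q\Phi^m$ gives
$\langle Q^2\Phi^m\rangle=-s^{-1}\langle X\Phi^m\,l\cdot x\rangle$,
because both sides involve homogeneous polynomials of degree $m+4$. Also
$\langle Xx^\alpha\rangle=p_1p_2p_3s^3\prod_i(p_is+1)_{\alpha_i}$.
The binomial series now gives
\[
 \sum_{n\ge0}\frac{z^n}{n!}\langle X\Phi^nx_j\rangle
 =p_1p_2p_3s^3\,\frac{p_js+1}{1-\phi_jz}\prod_i(1-\phi_iz)^{-p_is-1}.
\]
At $s=-k$ we obtain
$s^{-1}\langle Q^2\Phi^m\rangle=k\,m!\,p_1p_2p_3J_m$.
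\end{proof}

Set $\widehat\nu_1=\nu_1$, $\widehat\nu_2=\nu_2$ and
$\widehat\nu_k=\gamma^{3-k}\nu_k$ for $3\le k\le7$. By
Lemma~\ref{lem:factor}, these functions are analytic near
$(\gamma,\zeta)=(0,\zeta_*)$.

\section{The critical point and its unfolding}\label{sec:critical}

\begin{lemma}\label{lem:critical}
For each sufficiently small $\gamma>0$ there is a point
$\zeta_\gamma=\zeta_*+O(\gamma)$ at which
\[
 M_0=\dots=M_5=0,\qquad M_6\ne0,\qquad
 \det\frac{\partial(M_0,\dots,M_5)}{\partial\zeta}\ne0 .
\]
\end{lemma}

\begin{proof}
By the triangular relation of Section~\ref{sec:reduction} and the implicit
function theorem, it suffices to verify the corresponding statements for
$\widehat\nu_1,\dots,\widehat\nu_7$ at $(0,\zeta_*)$. We set $\gamma=0$
throughout the proof.

\medskip\noindent\textbf{Step 1. The factors $W_m$.}
From \eqref{eq:W},
\[
 W_m=\sum_{j=0}^m\binom{(m+3)a-2}{j}(a-1)^{m-j}.
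\]
In particular, $W_0=1$ and $2W_2=37a^2-43a+12$. Thus $W_2(a_*)=0$ and
$W_2'(a_*)=\sqrt{73}/2$.

The polynomial $m!\,W_m$ has integer coefficients and leading coefficient
$m!\sum_{j\le m}(m+3)^j/j!$. For $m=1,3,4$ this number is $5$, $366$,
$4553$, none of which is divisible by $37$. The quadratic $2W_2$ is
primitive and irreducible over $\mathbb Q$. By Gauss's lemma it divides
none of these three polynomials. Hence $W_1,W_3,W_4$ are nonzero at $a_*$.

\medskip\noindent\textbf{Step 2. The factors $J_m$.}
For $\xi=\eta=0$ we have
$l=\frac23(2\theta-2,\,-2\theta-2,\,1-\theta^2)$ and $1-kp_j=-m/3$.
If also $\theta=0$, formula \eqref{eq:J} becomes
\[
 J_m=\frac{2m}{9}\,[z^m]\,(3+z^2)(1-z^2)^{m/3-1}.
\]
Thus at $\zeta_*$,
\[
 J_0=J_1=J_3=0,\qquad J_2=\tfrac89,\qquad J_4=-\tfrac{16}{27}.
\]

We need derivatives of the three vanishing factors. First,
\[
 J_0=-3\bigl[l_1(\xi+\eta)+l_2(\xi-\eta)-2l_3\xi\bigr]
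 =12\xi+O(\xi^2+\eta^2+\theta^2).
\]
Next, for $\xi=\eta=0$,
\[
 J_1=\tfrac19\,(\one\cdot\phi)(\one\cdot l)-\tfrac13\,l\cdot\phi
 =-\tfrac43\theta+O(\theta^3).
\]
Finally, for $m=3$ and $\xi=0$, the function in \eqref{eq:J} is
\[
 \Bigl(\frac{1-z}{1+z}\Bigr)^{6\eta}V(z),\qquad
 V(z)=\sum_jl_j(1-6p_j)\prod_{i\ne j}(1-\phi_iz).
\]
The polynomial $V$ has degree at most two, so $J_3=0$ for $\xi=\eta=0$ and
every $\theta$. At $\zeta_*$ we have $V=2+\frac23z^2$, and therefore
\[
 \partial_\theta J_3=0,\qquad
 \partial_\eta J_3=-12\,[z^3]\,(z+\tfrac13z^3)(2+\tfrac23z^2)=-16 .
\]

\medskip\noindent\textbf{Step 3. The first two coefficients.}
For $\gamma=0$,
\[
 L=\EE\bigl[a(a-1)Q^2+a\delta Q(p_3-x_3)+\mu\,x\cdot(x-p)\bigr].
\]
At $\xi=\eta=\theta=0$, formulas \eqref{eq:moments} and \eqref{eq:parts}
give
\[
 \EE[Q^2]=\frac{2s}{81(s+1)(s+2)},\qquad
 \EE[Q(p_3-x_3)]=3\,\EE[Q^2],\qquad
 \EE[x\cdot(x-p)]=\frac{2}{3(s+1)}.
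\]
Hence
\[
 \nu_1=\frac{2a}{81}(a-1+3\delta)+\frac{2\mu}{3},\qquad
 \nu_2=-\frac{4a}{81}(a-1+3\delta),
\]
and both vanish at $\zeta_*$.

\medskip\noindent\textbf{Step 4. The Jacobian.}
Steps 1--3 and Lemma~\ref{lem:factor} show that
$\widehat\nu_1,\dots,\widehat\nu_6$ vanish at $\zeta_*$, while
$\widehat\nu_7=-\frac{16}{27}C_7W_4\ne0$. Order the equations and the
parameters as in Table~\ref{tab:pivots}. The first four rows do not involve
$\delta$ or $\mu$. The first three have zero derivative in $a$, because
their factors $J_m$ vanish. Steps 2 and 3 show that the other entries above
the diagonal are zero as well. The Jacobian is therefore lower triangular,
and all its diagonal entries are nonzero.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Diagonal of the unfolding Jacobian at $\gamma=0$, $\zeta=\zeta_*$.}
\label{tab:pivots}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lcccccc@{}}
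\toprule
Equation&$\widehat\nu_3$&$\widehat\nu_6$&$\widehat\nu_4$&$\widehat\nu_5$
&$\widehat\nu_2$&$\widehat\nu_1$\\
Parameter&$\xi$&$\eta$&$\theta$&$a$&$\delta$&$\mu$\\
\midrule
Derivative&$12C_3$&$-16C_6W_3$&$-\frac43C_4W_1$&$\frac49\sqrt{73}\,C_5$
&$-\frac4{27}a_*$&$\frac23$\\
\bottomrule
\end{tabular}
\end{table}

\section{The fine focus and the six limit cycles}\label{sec:cycles}

We now fix $\gamma>0$ as in Lemma~\ref{lem:critical} and prove
Theorem~\ref{thm:main}.

\paragraph{The invariant surface.}
We use the center manifold theorem in the following form
\cite{Vanderbauwhede}. At an equilibrium of a smooth vector field there is,
for every finite $n$, a locally invariant $C^n$ manifold tangent to the
center subspace, and it contains all nearby equilibria.

Write \eqref{eq:family} in the variables $(x_1,x_2,w)$, with
$x_3=1-x_1-x_2-\varepsilon w$ and time $t/\varepsilon$. Adjoin
$\varepsilon$ and $\zeta$ as constant variables. By \eqref{eq:fast}, the
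points with $\varepsilon=0$ and $w=w_0$ are equilibria. Their only nonzero
eigenvalue is $-N$, with eigenvector in the $w$-direction. Near $x=x_*$,
$\varepsilon=0$, $\zeta=\zeta_\gamma$, we thus obtain an invariant $C^{20}$
graph $w=w(x_1,x_2,\varepsilon,\zeta)$, equal to $w_0$ at $\varepsilon=0$.
On this graph, in the original time $t$, the first two equations of
\eqref{eq:family} form a $C^{20}$ family of planar systems. At
$\varepsilon=0$ it is \eqref{eq:reduced}.

\paragraph{The sixth-order focus.}
The nondegenerate equilibrium $x_*$ persists. Let $\rho$ be the signed
distance from it along the line parallel to the $x_1$-axis in the
$(x_1,x_2)$-plane. The displacement along this line after one full turn
vanishes for $\varepsilon=0$. We write it as
$\varepsilon D(\rho,\varepsilon,\zeta)$, where $D$ is $C^{18}$.

Integrate \eqref{eq:drift} over one turn, divide by $\varepsilon$ and let
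$\varepsilon\to0$. This gives
\[
 -h'(\rho)\,D(\rho,0,\zeta)=\gamma^2M(h(\rho)),
\]
where $h(\rho)=c\rho^2+O(\rho^3)$, with $c>0$, is the value of $F_*-F_0$ on
the line. Let $u_j$ be the coefficient of $\rho^{2j+1}$ in $D$, for
$0\le j\le6$. At $\varepsilon=0$, it equals $-\frac12\gamma^2c^jM_j$ plus a
linear combination of $M_0,\dots,M_{j-1}$. By Lemma~\ref{lem:critical} and
the implicit function theorem, each small $\varepsilon>0$ has a parameter
value $\zeta$ near $\zeta_\gamma$ at which
\begin{equation}\label{eq:focus}
 u_0=\dots=u_5=0,\qquad u_6=u_*\ne0,\qquad
 \det\frac{\partial(u_0,\dots,u_5)}{\partial\zeta}\ne0 .
\end{equation}
Fix such an $\varepsilon$, small enough that the system is strictly
competitive and of class~27.

The first nonzero Taylor coefficient of $D$ has odd order, since an orbit
that spirals outward does so on both halves of the line. Hence
\eqref{eq:focus} gives $D=u_*\rho^{13}+O(\rho^{14})$. The two eigenvalues
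on the invariant surface are then purely imaginary. The third equals the
trace $\sum_iA_{ii}x_i$, which is negative. So the surface is a center
manifold, and the equilibrium is a fine focus of order six.

\paragraph{The six cycles.}
By \eqref{eq:focus}, the functions $u_0,\dots,u_5$ are local coordinates on
the $\zeta$-space. For $1\le j\le6$, the coefficient of $\rho^{2j}$ in $D$
vanishes when $u_0=\dots=u_{j-1}=0$, by the parity argument just given. It
is therefore $O(|u_0|+\dots+|u_{j-1}|)$. Write
$\prod_{i=1}^6(\rho^2-i)=\sum_{j=0}^6c_j\rho^{2j}$. For small $\tau>0$,
choose $\zeta$ so that
\[
 u_j=u_*c_j\tau^{12-2j},\qquad 0\le j\le5 .
\]
The even Taylor terms of $D(\tau\rho)$ and the remainder are then
$O(\tau^{14})$. Thus, in $C^1[0,3]$,
\[
 \tau^{-13}D(\tau\rho)\longrightarrow u_*\,\rho\prod_{i=1}^6(\rho^2-i)
 \qquad(\tau\to0).
\]
For small $\tau$, the displacement has six simple positive zeros. They give
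six nested periodic orbits, which shrink to the equilibrium as $\tau\to0$.
The multiplier of each orbit within the surface differs from one. Its
transverse multiplier is less than one, because the third eigenvalue is
negative. All six are therefore hyperbolic limit cycles of the
three-dimensional system. Strict competition and the invasion signs persist
under this small change of $\zeta$. This proves Theorem~\ref{thm:main}.
\qed

\section{Conclusion}

Six limit cycles in class~27 follow from the identity \eqref{eq:drift}, the
moments \eqref{eq:moments} and the quadratic $37a^2-43a+12$. The proof gives
no explicit matrix, since $\gamma$ and $\varepsilon$ are only required to be
small.

The seventh and eighth small cycles of \cite{LTY}, and the cycle enclosing
them, are not obtained here. After the equilibrium and the time scale are
normalized, \eqref{eq:model} has eight parameters. We spend two on making
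$\gamma$ and $\varepsilon$ small, and each of the other six yields one
cycle. An eighth-order focus with a nonsingular unfolding uses all eight
and is an isolated point of the parameter space. It cannot belong to a
continuous family of equally degenerate foci, which is what our method
produces. As far as we know, nine cycles still require a machine
computation.

\end{document}
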